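# Spectral convergence of Sinkhorn diffusion maps: arbitrary measures and optimal error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion maps estimates the eigendata of a diffusion generator from a sample. Its convergence theory generally asks for a regular density on a manifold, and the best rates also exclude a boundary. We show that with Sinkhorn weights these hypotheses can be dropped. For every Borel probability measure on $\mathbb R^D$, the Sinkhorn-weighted Gaussian kernel converges to the Langevin diffusion of that measure as the timestep tends to zero through a set of logarithmic density one. No timesteps need be excluded for doubling measures, but in general some must be. The sampling error is bounded, with an absolute constant, in terms of a covering number alone.

The same method gives norm convergence of resolvents under an elliptic regularity condition. For $M$ points drawn from a Lipschitz density on a compact manifold of dimension $d\ge3$, with or without boundary, or on a convex body, eigenvalues and eigenfunctions converge at the rate $(\log M/M)^{2/(d+2)}$. We prove that for eigenfunctions in $L^2$ no estimator improves on this by more than the logarithm. For strongly log-concave densities we bound the bias of all eigenvalues independently of the dimension.

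## 1. Introduction

Spectral methods for clustering and dimension reduction describe a data set through the slow modes of a random walk on it. In diffusion maps (Coifman and Lafon, 2006) the walk is built from a sample $x^1,\dots,x^M$ of a measure $\rho$ on $\mathbb R^D$ by reweighting the matrix
$$K=\Big(\tfrac1M e^{-|x^i-x^j|^2/2\varepsilon}\Big)_{i,j\le M},$$
where $\varepsilon$ is a timestep. The Sinkhorn, or bi-stochastic, normalisation (Marshall and Coifman, 2019; Wormell and Reich, 2021) chooses a positive vector $u$ that makes $\operatorname{diag}(u)K\operatorname{diag}(u)$ a Markov matrix. When $\rho$ has a smooth density, this matrix approximates $e^{\varepsilon\mathcal L}$, where
$$\mathcal L=\tfrac12\Delta+\tfrac12\nabla\log\rho\cdot\nabla \tag{1.1}$$
is the Langevin generator. The error consists of a *bias*, due to $\varepsilon>0$, and a *variance*, due to $M<\infty$.

Wormell and Reich (2021) bounded both errors on a flat torus. For $C^{2+\beta}$ densities they obtained a spectral error of $O(\varepsilon^2+M^{-1/2}\varepsilon^{-1-d/4})$, where, as in the rest of this paragraph, we omit logarithms. For other normalisations on closed $d$-manifolds, the rate $M^{-1/(d+4)}$ of Calder and García Trillos (2022) was improved to $M^{-2/(d+4)}$ for eigenvalues by Cheng and Wu (2022). García Trillos, Li and Venkatraman (2025) reached that rate for eigenfunctions in $H^1$, given a $C^{2+\beta}$ density. Pointwise rates for Sinkhorn weights are due to Cheng and Landa (2022), semigroup rates to Cheng and Wu (2026), and rates for sparse homogeneous Poisson clouds to Armstrong and Venkatraman (2023). Slower rates are available in the presence of a boundary (Peoples and Harlim, 2021) or of singularities (Aino, 2021). Chaubet and Divol (2025) found the minimax rates on a known closed manifold for densities with at least two derivatives, and asked whether a graph Laplacian can be minimax optimal for eigenfunctions in $L^2$.

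The Sinkhorn kernel is also the Schrödinger bridge from $\rho$ to itself. In that literature its convergence to (1.1) has been proved for positive $C^3$ densities satisfying growth conditions (Agarwal, Harchaoui, Mulcahy and Pal, 2025; Mulcahy and Pal, 2025).

The algorithm itself uses neither a manifold nor a density, and data seldom come with a guarantee of either. Our first goal is to determine what it computes with no assumption on $\rho$. Every measure has a canonical Langevin generator, defined by relaxing the energy $\frac12\int|\nabla f|^2d\rho$. We prove that Sinkhorn diffusion maps converges to this generator for every $\rho$, outside a set of timesteps of logarithmic density zero, and we show by example that such a set cannot be avoided. We also bound the variance of the semigroup for every $\rho$. On a $d$-dimensional support the bound has the order $M^{-1/2}\varepsilon^{-1/2-d/4}$ of Singer (2006), up to logarithms, which is the order that Wormell and Reich anticipated.

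Our second goal is to find optimal rates. We show that the Sinkhorn operator behaves like a Galerkin method: its error is the *square* of the error made in approximating solutions of the limiting equation by affine functions at scale $\varepsilon^{1/2}$. Boundaries, corners and roughness of the density then matter only through elliptic regularity. This gives the exponent $2/(d+2)$ for merely Lipschitz densities, with or without boundary, and answers the question of Chaubet and Divol positively for the Lipschitz class. The choice of weights matters here, since the standard ones have a bias of order $\varepsilon^{1/2}$ already on an interval.

Both goals are reached without expanding the kernel or the weights. The derivative of a Gaussian conditional expectation is a covariance, and this yields an exact relation between the discrete and continuous Dirichlet forms, whose remainder involves the test function only. The Sinkhorn weights ensure that both forms are integrals against the same measure. A second identity shows that the remainder enters the eigenvalues quadratically.

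The second identity was suggested by the work of Lavenant, Luckhardt, Mordant, Schmitzer and Tamanini (2024). They computed the Hessian of the Sinkhorn divergence and related it formally to the Wasserstein metric; see also Mordant and Xu (2026). Other borrowed ideas are credited where they are used.

Section 2 fixes notation and Section 3 states the results. Sections 4 and 5 contain bounds on the weights and the two identities. We treat the bias in Section 6, the variance for general measures in Section 7, and the rates for spectral data in Section 8. Section 9 concerns standard weights. The counterexample, the examples and the lower bound are in the appendices.

## 2. Notation

### 2.1. Operators

We write $h=\varepsilon^{1/2}$ and $k_t(x,y)=e^{-|x-y|^2/2t}$. Let $\nu$ be a Borel probability measure on $\mathbb R^D$. The function $\nu_t(x)=\int k_t(x,y)\,\nu(dy)$ takes values in $(0,1]$ and is nondecreasing in $t$.

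For a positive continuous kernel there is exactly one $\sigma$-finite product measure which, multiplied by the kernel, has two prescribed probability marginals (Jamison, 1974, Theorem 3.2). If both marginals are $\nu$, uniqueness forces symmetry. We obtain a *Sinkhorn weight* $U>0$ with
$$U(x)\int k_\varepsilon(x,y)U(y)\,\nu(dy)=1. \tag{2.1}$$
The integral is finite for all $x$ by Lemma 4.1, so we use (2.1) to define $U$ on all of $\mathbb R^D$. Set
$$p(x,y)=U(x)k_\varepsilon(x,y)U(y),\qquad P\phi(x)=\int p(x,y)\phi(y)\,\nu(dy).$$
The operator $P$ is Markov, self-adjoint and positive semi-definite on $L^2(\nu)$. Our discrete generator and its energy norm are
$$\mathcal A=\frac{1-P^2}{2\varepsilon},\qquad \|\phi\|_{\mathcal A}^2=\|\phi\|_\nu^2+\langle\phi,\mathcal A\phi\rangle_\nu ,$$
where a subscript $\nu$ refers to $L^2(\nu)$. We write $P_\varepsilon,\mathcal A_\varepsilon$ when $\nu=\rho$. We write $P^M_\varepsilon$ when $\nu$ is the empirical measure $\rho^M$ of an i.i.d. sample from $\rho$; on the sample this is the matrix of Section 1.

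The symbol $\mathsf E$ denotes expectation over an exchangeable pair $(X,Y)$ with law $p(x,y)\nu(dx)\nu(dy)$. The symbols $\mathsf E_y$, $\operatorname{Var}_y$, $\operatorname{Cov}_y$ refer to $X\sim p(x,y)\nu(dx)$, and $m(y)=\mathsf E_yX$. Expectation over the sample is $\mathbb E$.

### 2.2. Function spaces

We follow Bouchitté, Buttazzo and Seppecher (1997). Let $\mathcal W$ be the closure of $\{(u,\nabla u):u\in C_c^\infty\}$ in $L^2(\rho)\times L^2(\rho;\mathbb R^D)$, and let $H^1(\rho)$ be the space of first components. For $f\in H^1(\rho)$, let $\nabla_\rho f$ be the field $v$ of least norm with $(f,v)\in\mathcal W$.

The form $\frac12\|\nabla_\rho f\|_\rho^2$ is closed and densely defined. The *Langevin generator* $\mathcal L$ is the associated non-positive self-adjoint operator. Since $\nabla_\rho f$ is orthogonal to every $v$ with $(0,v)\in\mathcal W$,
$$\tfrac12\int\nabla_\rho f\cdot\nabla\psi\,d\rho=-\langle\mathcal Lf,\psi\rangle_\rho\qquad(f\in\operatorname{Dom}\mathcal L,\ \psi\in C_c^\infty). \tag{2.2}$$
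On a submanifold with a positive Lipschitz density, $\mathcal L$ is the intrinsic form of (1.1) with Neumann boundary conditions. For the Cantor measure it is zero.

Rates require some regularity. For $0<s\le1$ we say that $\rho$ satisfies **condition $(\mathrm R_s)$** in dimension $d>0$ if its support $S$ is compact and the following hold.

1. $C^{-1}r^d\le\rho(B(y,r))\le Cr^d$ for $y\in S$ and $0<r\le1$.
2. Any $x,y\in S$ are joined by a path in $S$ of length at most $C|x-y|$.
3. For each $f\in\operatorname{Dom}\mathcal L$, with $v=\nabla_\rho f$, there is $\Gamma\ge0$ such that $\|\Gamma\|_\rho\le C\|(1-\mathcal L)f\|_\rho$ and, for $x,y$ outside a $\rho$-null set,
$$|f(x)-f(y)-v(y)\cdot(x-y)|+|x-y|\,|v(x)-v(y)|\le|x-y|^{1+s}\big(\Gamma(x)+\Gamma(y)\big). \tag{2.3}$$

The last requirement is a pointwise form of $H^{1+s}$ elliptic regularity.

### 2.3. Eigendata

When $-\mathcal L$ has compact resolvent, its eigenvalues are $0=\lambda_0\le\lambda_1\le\cdots$, with eigenspaces $E_k$. When $P$ is compact, its eigenvalues in decreasing order are $e^{-\varepsilon\lambda^\nu_{k,\varepsilon}}$, for $0\le k<\dim L^2(\nu)$. An eigenvector $\phi$ is extended to $\mathbb R^D$ as $e^{\varepsilon\lambda^\nu_{k,\varepsilon}}P\phi$.

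### 2.4. Dependency of constants

Under $(\mathrm R_s)$, the constants $c,C$ depend only on $D,d,s$ and the constants in that condition. Constants $c_k,C_k$ depend also on $\lambda_k$ and on its distance from the rest of the spectrum. Any other dependence is stated where it occurs.

## 3. Main results

We begin with the bias. The *logarithmic average* of a function $\Phi$ on $(0,1]$ is
$$\lim_{\eta\to0}\frac1{\log(1/\eta)}\int_\eta^1\Phi(\varepsilon)\,\frac{d\varepsilon}\varepsilon ,$$
and the logarithmic density of a set is the logarithmic average of its indicator.

**Theorem 3.1 (Convergence for arbitrary measures).** *Let $\rho$ be any Borel probability measure on $\mathbb R^D$.*

*(a) There is a set $G\subset(0,1]$ of logarithmic density one such that $\mathcal A_\varepsilon\to-\mathcal L$ in the strong resolvent sense as $\varepsilon\to0$ in $G$. In particular, for all $t>0$ and $F\in L^2(\rho)$,*
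$$P_\varepsilon^{\lfloor t/\varepsilon\rfloor}F\to e^{t\mathcal L}F\quad\text{in }L^2(\rho). \tag{3.1}$$

*(b) One can take $G=(0,1]$ if $\rho$ is doubling on its support, or if it has a positive continuous density on $\mathbb R^D$.*

*(c) There is a measure on $[-1,1]$ for which (3.1) fails along a sequence $\varepsilon_j\to0$.*

Strong resolvent convergence implies strong convergence of the spectral projections onto any bounded interval whose endpoints are not eigenvalues of $-\mathcal L$ (Reed and Simon, 1980, Theorem VIII.24). Every eigenfunction of $\mathcal L$ is therefore recovered. This mode of convergence does not exclude additional, spurious eigenvalues. Theorems 3.4 and 3.8 do exclude them.

The variance is controlled by
$$\Theta=\inf\Big\{\frac nM+\rho\Big(\mathbb R^D\setminus\bigcup_{l=1}^nQ_l\Big)\Big\},$$
where the infimum is over $n\ge1$ and Borel sets $Q_l$ of diameter at most $(\varepsilon/(D+\log M))^{1/2}$.

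**Theorem 3.2 (Variance for arbitrary measures).** *There is an absolute constant $C$ such that for all $D,\rho,\varepsilon,M$, all $J\in\mathbb N$ and all Borel $F$ with $|F|\le1$,*
$$\mathbb E\,\big\|(P^M_\varepsilon)^JF-P_\varepsilon^JF\big\|_{L^1(\rho^M)}\le C\sqrt{J\Theta}.$$

**Corollary 3.3.** *Suppose the support of $\rho$ can be covered by $O(r^{-d})$ balls of radius $r$. (This holds with $d=D$ for any compact support.) If $\varepsilon\to0$ in $G$ and $M\varepsilon^{1+d/2}(\log M)^{-d/2}\to\infty$, then for all $t>0$ and $F\in L^2(\rho)$,*
$$\mathbb E\,\big\|(P^M_\varepsilon)^{\lfloor t/\varepsilon\rfloor}F-e^{t\mathcal L}F\big\|_{\rho^M}^2\to0.$$

One need not know $G$. If $\varepsilon=M^{-\theta}$ with $\theta$ drawn uniformly from $(0,2/(D+2))$, then $\varepsilon\in G$ with probability tending to one. This single rule is consistent for every compactly supported measure.

We now turn to rates. Following Wormell and Reich, we state them through a deterministic measure of sampling error, so that they apply to any sample. Let $r$ range over the scales $2^jh\le1$, $j\ge0$. Let $\mathcal Q_r$ consist of the half-open cubes of the grid $r\mathbb Z^D$ that meet $S$. For a probability measure $\nu$ on $S$, define
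$$\delta_r=r^{-d}\max_{Q\in\mathcal Q_r}\sup\Big\{\Big|\int_Q\psi\,d(\nu-\rho)\Big|:\ \max_{|i|\le D}r^{|i|}\sup_Q|\partial^i\psi|\le1\Big\},$$
$$\mathrm{Err}=\varepsilon^s+\delta_h^2+\sum_rr^s\delta_r .$$
Let $\mathcal I:L^2(\nu)\to L^2(\rho)$ be the interpolation map $\phi\mapsto P\phi$.

**Theorem 3.4 (Spectral convergence).** *Suppose $(\mathrm R_s)$ holds. Then $\mathcal L$ has compact resolvent. If $\varepsilon\le1$ and $\delta_h\le c$, we have:*

*(a) Convergence of resolvents in the operator norm of $L^2(\rho)$:*
$$\big\|\mathcal I(1+\mathcal A)^{-1}\mathcal I^*-(1-\mathcal L)^{-1}\big\|\le C\,\mathrm{Err}.$$

*(b) Convergence of eigenvalues, uniformly over $k<\dim L^2(\nu)$:*
$$\big|(1+\lambda^\nu_{k,\varepsilon})^{-1}-(1+\lambda_k)^{-1}\big|\le C\,\mathrm{Err}.$$

*(c) Convergence of eigenfunctions: if $\mathrm{Err}\le c_k$, the extension of any unit eigenvector for $\lambda^\nu_{k,\varepsilon}$ is within $C_k\,\mathrm{Err}$ in $L^2(\rho)$ of a unit element of $E_k$.*

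Taking $\nu=\rho$ shows that the bias is $O(\varepsilon^s)$.

**Corollary 3.5.** *Let $\nu=\rho^M$ with $M\ge2$ and $M\varepsilon^{d/2}\ge C\log M$. With probability at least $1-M^{-2}$, we have $\delta_h\le c$ and*
$$\mathrm{Err}\le C\Big(\varepsilon^s+\frac{\log M}{M\varepsilon^{d/2}}+\frac{(\log M)^{3/2}}{M^{1/2}}\Big).$$
*If $d>2s$ and $\varepsilon=(\log M/M)^{2/(d+2s)}$, this is $O\big((\log M/M)^{2s/(d+2s)}\big)$.*

**Proposition 3.6 (Examples).** *Let $\rho$ have a positive Lipschitz density with respect to volume on $S$. Then $(\mathrm R_1)$ holds if $S$ is a compact connected smooth submanifold, with or without boundary, or a convex body. If $S$ is the closure of a bounded connected Lipschitz domain, $(\mathrm R_s)$ holds for all $s<1/2$.*

For $s=1$ and $d\ge3$, the resulting eigenfunction rate is optimal up to the logarithm, even among estimators that know $S$.

**Proposition 3.7 (Lower bound).** *Consider the $1$-Lipschitz densities on $[0,2]\times[0,1]^{d-1}$ with values in $[\frac14,\frac34]$ and $\lambda_2-\lambda_1\ge1$. Let $f_\rho$ be a unit element of $E_1$. There is $c>0$ such that, for large $M$, every estimator $\hat f$ satisfies*
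$$\sup_\rho\ \mathbb P\Big(\min_\pm\|\hat f\pm f_\rho\|_\rho\ge cM^{-2/(d+2)}\Big)\ge c.$$

Theorem 3.4 does not recover the $O(\varepsilon^2)$ bias or the sup-norm bounds that Wormell and Reich obtain for smoother densities on a flat torus. Its constants also depend on the dimension. For the bias, the latter dependence disappears in the usual setting of Langevin sampling.

**Theorem 3.8 (Dimension-free bias).** *Let $\rho=e^{-V}dx$ on $\mathbb R^D$, with $V$ smooth and $\alpha I\le\nabla^2V\le\beta I$ for some $\alpha>0$. Put $\kappa=\beta/\alpha$. For every $\varepsilon>0$, on mean-zero functions in $L^2(\rho)$,*
$$\big\|P_\varepsilon\mathcal A_\varepsilon^{-1}-(-\mathcal L)^{-1}\big\|\le6\kappa\varepsilon .$$
*Consequently $|1/\lambda^\rho_{k,\varepsilon}-1/\lambda_k|\le7\kappa\varepsilon$ for all $k\ge1$.*

## 4. Bounds on Sinkhorn weights

In this section and the next, $\nu$ is an arbitrary probability measure.

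**Lemma 4.1.**

*(a) For $\phi\in L^2(\nu)$ and all $z$, we have $\int k_\varepsilon(z,y)|\phi(y)|U(y)\,\nu(dy)\le\|\phi\|_\nu$. In particular $U\ge1$.*

*(b) $\mathsf E\,e^{|X-Y|^2/4\varepsilon}\le2^{D/2}$.*

*(c) For all $x$ and all $t\ge\varepsilon$,*
$$\int k_t(x,y)U(y)\,\nu(dy)\le(2t/\varepsilon)^{D/2}\nu_t(x)^{1/2},\qquad U(x)\le2^{D/2}\,\frac{\nu_{2\varepsilon}(x)^{1/2}}{\nu_{\varepsilon/2}(x)}.$$

*Proof.* The kernel $k_\varepsilon(x,y)$ is a constant multiple of $\int k_{\varepsilon/2}(x,z)k_{\varepsilon/2}(z,y)\,dz$. Hence the form $[a,b]=\iint k_\varepsilon\,da\,db$ on positive measures satisfies the Cauchy–Schwarz inequality. It is also invariant under a common translation of $a$ and $b$.

For (a), take $a$ to be a unit mass at $z$ and $b=|\phi|U\nu$. Then $[a,a]=1$ and $[b,b]=\langle|\phi|,P|\phi|\rangle_\nu\le\|\phi\|_\nu^2$.

For (b), let $a=U\nu$, so that $[a,a]=1$, and let $b$ be its translate by $\varepsilon\theta$. Completing the square gives
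$$\mathsf E\,e^{\theta\cdot(X-Y)}=e^{\varepsilon|\theta|^2/2}[a,b]\le e^{\varepsilon|\theta|^2/2}.$$
Now average over $\theta\sim N(0,I/2\varepsilon)$.

For (c), the function $k_{2t}(x,\cdot)$ is a positive mixture of the functions $k_\varepsilon(z,\cdot)$, with total mass $(2t/\varepsilon)^{D/2}$. Integrating (a) over this mixture, with $\phi=k_{2t}(x,\cdot)$, gives the first bound. Its case $t=\varepsilon$, together with $|y-z|^2\ge\frac12|x-z|^2-|x-y|^2$, gives
$$1/U(y)\le2^{D/2}\nu_\varepsilon(y)^{1/2}\le2^{D/2}e^{|x-y|^2/4\varepsilon}\nu_{2\varepsilon}(x)^{1/2}.$$
Inserting this in (2.1) gives the second bound. ∎

Up to a Gaussian factor, the integrals in (a) are Laplace transforms that converge everywhere. Thus $U$ and $P\phi$ are smooth, and we may differentiate under the integral sign to get
$$\varepsilon\nabla_yp(x,y)=(x-m(y))\,p(x,y),\qquad \varepsilon\nabla P\phi(y)=\operatorname{Cov}_y(X,\phi(X)). \tag{4.1}$$
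Put $\sigma_\varepsilon(y)=\varepsilon^{-1}\mathsf E_y|X-y|^2$. Part (c) bounds $\mathsf E_ye^{|X-y|^2/4\varepsilon}=U(y)\int k_{2\varepsilon}(y,\cdot)U\,d\nu$. By the Cauchy–Schwarz and Jensen inequalities respectively,
$$|\nabla P\phi(y)|^2\le\frac{\sigma_\varepsilon(y)}\varepsilon\operatorname{Var}_y\phi,\qquad \sigma_\varepsilon(y)\le4\log\Big(8^{D/2}\frac{\nu_{2\varepsilon}(y)}{\nu_{\varepsilon/2}(y)}\Big). \tag{4.2}$$

## 5. Identities for the weighted operator

Fix $u\in C_c^\infty(\mathbb R^D)$ and define
$$\xi(x,y)=\nabla u(y)\cdot(x-m(y)),\qquad R(x,y)=u(x)-Pu(y)-\xi(x,y),$$
$$\chi(x)=\int p(x,y)\xi(x,y)\,\nu(dy)=\varepsilon\int\nabla u(y)\cdot\nabla_yp(x,y)\,\nu(dy).$$
The function $R$ is the Taylor remainder $u(x)-u(y)-\nabla u(y)\cdot(x-y)$ minus its $\mathsf E_y$-mean. A dagger exchanges arguments, so that $R^\dagger(x,y)=R(y,x)$. Inside $\mathsf E$, these functions are evaluated at $(X,Y)$.

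**Lemma 5.1.** *For all $\phi\in L^2(\nu)$ and $x\in\mathbb R^D$,*
$$\langle\mathcal Au,\phi\rangle_\nu=\tfrac12\int\nabla u\cdot\nabla P\phi\,d\nu+\tfrac1{2\varepsilon}\mathsf E\big[R\,(\phi(X)-P\phi(Y))\big], \tag{5.1}$$
$$\langle\mathcal Au,Pu\rangle_\nu=\int\nabla u\cdot\nabla\big(P^2u+\tfrac12\chi\big)d\nu-\tfrac12\langle\nabla u,P\nabla u\rangle_\nu-\tfrac1{2\varepsilon}\mathsf E[RR^\dagger], \tag{5.2}$$
$$u(x)-P^2u(x)-\chi(x)=\int p(x,y)R(x,y)\,\nu(dy). \tag{5.3}$$
*The last term of (5.1) is at most $(\varepsilon^{-1}\mathsf ER^2)^{1/2}\|\phi\|_{\mathcal A}$ in modulus.*

*Proof.* Write $\phi^\circ=\phi(X)-P\phi(Y)$, so that $u^\circ=\xi+R$. For $\phi,\psi\in L^2(\nu)$, the definition of $\mathcal A$ and (4.1) give
$$\mathsf E[\psi^\circ\phi^\circ]=\mathsf E[\psi^\circ\phi(X)]=2\varepsilon\langle\mathcal A\psi,\phi\rangle_\nu,\qquad \mathsf E[\xi\phi^\circ]=\mathsf E[\xi\phi(X)]=\varepsilon\int\nabla u\cdot\nabla P\phi\,d\nu .$$
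This proves (5.1) and the bound on its last term.

Both $\phi^\circ$ and $\xi$ have conditional mean zero given $Y$. Therefore
$$\mathsf E[\phi^\circ\phi^{\circ\dagger}]=-2\varepsilon\langle\mathcal A\phi,P\phi\rangle_\nu,\qquad \mathsf E[\xi u^{\circ\dagger}]=-\varepsilon\int\nabla u\cdot\nabla P^2u\,d\nu. \tag{5.4}$$
Differentiating the first expression for $\chi$ gives
$$\nabla\chi(x)=P\nabla u(x)+\varepsilon^{-1}\int(y-m(x))\,\xi(x,y)p(x,y)\,\nu(dy).$$
We pair this with $\nabla u(x)$ and integrate, obtaining
$$\mathsf E[\xi\xi^\dagger]=\varepsilon\int\nabla u\cdot\nabla\chi\,d\nu-\varepsilon\langle\nabla u,P\nabla u\rangle_\nu. \tag{5.5}$$
Expanding $\mathsf E[(u^\circ-\xi)(u^\circ-\xi)^\dagger]$ by (5.4) and (5.5) gives (5.2). Finally, (5.3) is the definition of $R$ integrated in $y$. ∎

## 6. Deterministic convergence of operators

Here $\nu=\rho$, and we omit it from norms. To prove Theorem 3.1 we apply (5.1) to a smooth approximation of the true solution. By (4.2), the approximation error is weighted by the logarithm of a local doubling ratio of $\rho$. This weight may be large at a given scale, but it telescopes across scales.

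*Proof of Theorem 3.1(a,b).* Fix a bounded $F$ and put
$$f=(1-\mathcal L)^{-1}F,\qquad v=\nabla_\rho f,\qquad f_\varepsilon=(1+\mathcal A)^{-1}F.$$
Since $(1+\mathcal A)^{-1}$ is a convex combination of powers of $P$, we have $\|f_\varepsilon\|_\infty\le\|F\|_\infty$.

Let $\gamma>0$, and choose $u\in C_c^\infty$ with $\|u-f\|+\|\nabla u-v\|\le\gamma$. Choose a cut-off $\vartheta\in C_c^\infty$, with $0\le\vartheta\le1$ and $\vartheta=1$ on $\operatorname{supp}u$, so wide that
$$g=\vartheta(F-f)-\tfrac12v\cdot\nabla\vartheta$$
satisfies $\|g-(F-f)\|\le\gamma$. By (2.2), $\frac12\int\vartheta v\cdot\nabla\psi\,d\rho=\langle g,\psi\rangle$ for every smooth $\psi$. The field $w=\vartheta v-\nabla u$ has compact support, and $\|w\|\le\gamma$.

Put $\phi=f_\varepsilon-u$. In what follows, $O(\cdot)$ may depend on $F,u,\vartheta$ but not on $\varepsilon$. Lemma 4.1(b) gives $\mathsf ER^2=O(\varepsilon^2)$. So by (5.1),
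$$\|\phi\|_{\mathcal A}^2=\langle F-u-\mathcal Au,\phi\rangle=\langle F-u-Pg,\phi\rangle+\tfrac12\int w\cdot\nabla P\phi\,d\rho+O(h)\|\phi\|_{\mathcal A}. \tag{6.1}$$
Lemma 4.1(b) also shows that $P\to1$ on bounded Lipschitz functions, hence strongly on $L^2(\rho)$. Thus $\|F-u-Pg\|\le3\gamma$ for small $\varepsilon$.

To bound the integral in (6.1), define
$$\Omega_\varepsilon=\{y:\rho_{\varepsilon/2}(y)\ge\varepsilon^{D+3}\},\qquad \Sigma_\varepsilon=\mathbb 1_{\Omega_\varepsilon}\log\big(8^{D/2}\rho_{2\varepsilon}/\rho_{\varepsilon/2}\big).$$
Since $\int\operatorname{Var}_y\phi\,\rho(dy)\le2\varepsilon\|\phi\|_{\mathcal A}^2$, (4.2) gives
$$\int_{\Omega_\varepsilon}|w||\nabla P\phi|\,d\rho\le\Big(8\int|w|^2\Sigma_\varepsilon\,d\rho\Big)^{1/2}\|\phi\|_{\mathcal A}.$$
Cover $\operatorname{supp}w$ by $O(\varepsilon^{-D/2})$ sets of diameter $h$. Any such set that meets $\Omega_\varepsilon^c$ has mass at most $e\,\varepsilon^{D+3}$. Hence $\rho(\operatorname{supp}w\setminus\Omega_\varepsilon)=O(\varepsilon^3)$. By Lemma 4.1(b), $\sigma_\varepsilon$ is bounded in $L^2(\rho)$, so Hölder's inequality gives
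$$\int_{\Omega_\varepsilon^c}|w||\nabla P\phi|\,d\rho\le\varepsilon^{-1/2}\|\phi\|_\infty\|w\|\,\|\sigma_\varepsilon\|^{1/2}\rho(\operatorname{supp}w\setminus\Omega_\varepsilon)^{1/4}=O(\varepsilon^{1/4}).$$
Returning to (6.1), we find that for all sufficiently small $\varepsilon$,
$$\|f_\varepsilon-f\|^2\le C\gamma^2+C\int|w|^2\Sigma_\varepsilon\,d\rho, \tag{6.2}$$
where $C$ is absolute.

We can now prove (b). If $\rho$ is doubling, summing over dyadic annuli gives $\rho_{2\varepsilon}(y)\le C\rho(B(y,h))\le C\rho_{\varepsilon/2}(y)$ on the support. If $\rho$ has a positive continuous density, then $\rho_{2\varepsilon}/\rho_{\varepsilon/2}\to2^D$ locally uniformly. In both cases the upper limit of (6.2) is at most $C_\rho\gamma^2$. Hence $f_\varepsilon\to f$, and bounded $F$ are dense.

For (a), fix $y$ and $\eta$. Let $\eta'$ be the least $\varepsilon\in[\eta,1]$ with $y\in\Omega_\varepsilon$; if there is none, $\Sigma_\varepsilon(y)$ vanishes on $[\eta,1]$. Then
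$$\int_{\eta'}^1\log\frac{\rho_{2\varepsilon}(y)}{\rho_{\varepsilon/2}(y)}\frac{d\varepsilon}\varepsilon=\int_{1/2}^2\log\rho_t(y)\frac{dt}t-\int_{\eta'/2}^{2\eta'}\log\rho_t(y)\frac{dt}t\le(D+3)\log4\,\log\frac1\eta ,$$
because $\rho_t\le1$ and $\rho_{\eta'/2}(y)\ge\eta^{D+3}$. Therefore, for every $y$,
$$\int_\eta^1\Sigma_\varepsilon(y)\,\frac{d\varepsilon}\varepsilon\le C_D\log\frac1\eta .$$
By Tonelli's theorem, the right side of (6.2) has upper logarithmic average at most $C_D\gamma^2$.

Taking the infimum over $\gamma=1,\frac12,\frac13,\dots$, we see that $\|f_\varepsilon-f\|^2$ is majorised by a Borel function $\Phi_F(\varepsilon)$ with logarithmic average zero. Let $(F_j)$ be a sequence of bounded functions that is dense in $L^2(\rho)$. Then $\Phi=\sum_j2^{-j}\min(1,\Phi_{F_j})$ has logarithmic average zero. By the Koopman–von Neumann lemma in the variable $\log(1/\varepsilon)$, $\Phi$ tends to zero along a set $G$ of logarithmic density one. The resolvents are contractions, so they converge strongly along $G$.

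Finally, $P^J=(1-2\varepsilon\mathcal A)^{J/2}$. For $J=\lfloor t/\varepsilon\rfloor$, the function $(1-2\varepsilon\lambda)_+^{J/2}$ tends to $e^{-t\lambda}$ uniformly in $\lambda\ge0$. This gives (3.1). ∎

Part (c) is proved in Appendix A.

*Proof of Theorem 3.8.* We first bound the conditional laws by the covariance argument of Chewi and Pooladian (2023). Put $H(y)=\varepsilon^{-1}\operatorname{Cov}_y(X)$. By (4.1), the law $p(x,y)\rho(dx)$ has a potential with Hessian $\nabla^2V(x)+H(x)/\varepsilon$.

Let $b\ge0$ be the infimum over $x$ of the least eigenvalue of $H(x)$, and set $\gamma=1/(\varepsilon\alpha+b)$. The Bakry–Émery criterion gives
$$\operatorname{Var}_y\psi\le\gamma\varepsilon\,\mathsf E_y|\nabla\psi|^2, \tag{6.3}$$
and so $H\le\gamma I$. The Cramér–Rao inequality then gives $H\ge(\varepsilon\beta+\gamma)^{-1}I$. Thus $1/\gamma-\varepsilon\alpha\ge1/(\varepsilon\beta+\gamma)$, which implies $\gamma^2\le\kappa$.

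By (4.1), $\varepsilon\|\nabla P\phi\|^2\le\gamma(\|\phi\|^2-\|P\phi\|^2)$. Since $H^1(\rho)$ embeds compactly in $L^2(\rho)$, the operator $P$ is compact. By the Poincaré inequality for $\rho$, it has norm less than one on mean-zero functions. So $\mathcal A$ is invertible there.

Take $u\in C_c^\infty$ and put $F=-\mathcal Lu$ and $\phi=P\mathcal A^{-1}F$. Integration by parts gives $\chi=2\varepsilon PF=(1-P^2)\phi$. Hence $\zeta=\xi-\phi^\circ$ has conditional mean zero given $X$, and also given $Y$. It is therefore orthogonal to all variables of the form $a(X)+a'(Y)$. The variable $\zeta+R=u^\circ-\phi^\circ$ has this form, so $\mathsf E\zeta^2\le\mathsf ER^2$.

Equations (5.4) and (5.5) now give two expressions for $\mathsf E[\xi\xi^\dagger]$:
$$\mathsf E[\zeta\zeta^\dagger]-2\varepsilon\langle F,P^2\phi\rangle=2\varepsilon\langle F,(1-P^2)\phi\rangle-\varepsilon\langle\nabla u,P\nabla u\rangle .$$
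Since $\langle F,u\rangle=\frac12\|\nabla u\|^2$, we obtain an exact formula for the bias:
$$\big\langle F,\big(P\mathcal A^{-1}-(-\mathcal L)^{-1}\big)F\big\rangle=\tfrac1{2\varepsilon}\mathsf E[\zeta\zeta^\dagger]-\tfrac14\mathsf E|\nabla u(X)-\nabla u(Y)|^2. \tag{6.4}$$

By (6.3), $\mathsf ER^2\le\gamma\varepsilon\,\mathsf E|\nabla u(X)-\nabla u(Y)|^2$. By (6.3) again and Bochner's formula,
$$\mathsf E|\nabla u(X)-\nabla u(Y)|^2\le2\langle\nabla u,(1-P^2)\nabla u\rangle\le2\gamma\varepsilon\int\|\nabla^2u\|_{\rm HS}^2\,d\rho\le8\gamma\varepsilon\|F\|^2.$$
So (6.4) is at most $(4\gamma^2+2\gamma)\varepsilon\|F\|^2\le6\kappa\varepsilon\|F\|^2$ in modulus.

The space $C_c^\infty$ is a core for $\mathcal L$ (Bakry, Gentil and Ledoux, 2014, Section 3.2), so such $F$ are dense among mean-zero functions. This proves the norm bound. The eigenvalues of $P\mathcal A^{-1}$ are $\varepsilon/\sinh(\varepsilon\lambda^\rho_{k,\varepsilon})$, and $0\le1/z-1/\sinh z\le1$ for $z>0$. The min–max principle gives the last claim. ∎

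## 7. Convergence of the semigroup in finite data approximation

Without lower bounds on $\rho$ we cannot compare the weights pointwise. We use instead the following stability property of symmetric matrix scaling.

**Lemma 7.1.** *Let $K$ be a positive semi-definite $M\times M$ matrix with positive entries. Suppose $u>0$ and $p_{ij}=u_iK_{ij}u_j$ has row means one. Suppose $w\ge0$ and $t_{ij}=w_iK_{ij}w_j$ has row means $b_i$. Then*
$$\frac1{M^2}\sum_{i,j}\big(\sqrt{p_{ij}}-\sqrt{t_{ij}}\big)^2\le\frac2M\sum_i\big(\sqrt{b_i}-1\big)^2.$$

*Proof.* By continuity we may assume $w>0$. Put $r=u/w$ and $T=(t_{ij}/M)$, so that $T1=b$ and $Tr=1/r$. Brackets denote averages over $i$. The left side equals $1+\langle b\rangle-2\langle\sqrt r,T\sqrt r\rangle$. Apply the positive semi-definiteness of $T$ to $\sqrt r-1$ and to $\sqrt r-r$, and add. This gives
$$2\langle\sqrt r,T\sqrt r\rangle\ge2\langle b\sqrt r+1/\sqrt r\rangle-\langle b\rangle-1\ge4\langle\sqrt b\rangle-\langle b\rangle-1,$$
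which is the claim. ∎

*Proof of Theorem 3.2.* Here $p,U,P,\mathsf E$ refer to $\rho$. Fix an admissible family $Q_1,\dots,Q_n$, which we may take to be disjoint. Write $\Theta$ for its value, and $S_0$ for the union of those $Q_l$ that have positive mass. Define
$$t(x,y)=p(x,y)\mathbb 1_{S_0}(x)\mathbb 1_{S_0}(y),\qquad \bar t(x,y)=t(x,y)\,\mathbb 1\{|x-y|^2\le4\varepsilon(D+\log M)\}.$$
By Lemma 4.1(b) and Markov's inequality,
$$\iint(p-\bar t\,)\,d\rho\,d\rho\le2\rho(S_0^c)+1/M\le2\Theta. \tag{7.1}$$

We next bound $\bar t$ by a covering argument like that of Stromme (2023). If $x,z\in Q_l$ and $\bar t(x,y)>0$, then $|z-y|^2\le|x-y|^2+5\varepsilon$. So (2.1) gives $1/U(y)\ge e^{-5/2}k_\varepsilon(x,y)\int_{Q_l}U\,d\rho$. Set $\Psi=e^{5/2}U/\int_{Q_l}U\,d\rho$ on each $Q_l\subset S_0$, and $\Psi=0$ elsewhere. Then
$$\bar t(x,y)\le\Psi(x),\qquad \frac1M\int\Psi\,d\rho\le e^{5/2}\Theta. \tag{7.2}$$

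Let $p^M_{ij}$ be the empirical Sinkhorn kernel. Let $t_{ij}=t(x^i,x^j)$, with row means $b_i$, and let $\mathcal H$ be the corresponding left side in Lemma 7.1. Write $b_1-1=Z+Z'$, where
$$Z=\frac1M\sum_{j\ge2}\Big(\bar t(x^1,x^j)-\int\bar t(x^1,\cdot)\,d\rho\Big).$$
By (7.2), $\mathbb EZ^2\le M^{-1}\iint\bar t^{\,2}d\rho\,d\rho\le C\Theta$. The term $Z'$ collects the diagonal entry and the truncation errors, so
$$\mathbb E|Z'|\le\frac1M\int\Psi\,d\rho+2\iint(p-\bar t\,)\,d\rho\,d\rho+\frac1M\le C\Theta .$$
Moreover $(\sqrt{b_1}-1)^2\le\min(|b_1-1|,|b_1-1|^2)\le4Z^2+2|Z'|$. Lemma 7.1 therefore gives $\mathbb E\mathcal H\le C\Theta$.

Now fix a deterministic $\phi$ with $|\phi|\le1$. Put $a(x,y)=\phi(y)-\phi(x)$ and $\mathcal D(\phi)=\mathsf E\,a^2$. Since both operators preserve constants,
$$(P^M_\varepsilon\phi-P\phi)(x^i)=\frac1M\sum_j(p^M_{ij}-t_{ij})a(x^i,x^j)+\Big[\frac1M\sum_jt_{ij}a(x^i,x^j)-\int(pa)(x^i,\cdot)\,d\rho\Big].$$
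For the first term, use $|p^M-t|\le(\sqrt{p^M}-\sqrt t)^2+2\sqrt t\,|\sqrt{p^M}-\sqrt t|$. As $a$ vanishes on the diagonal, the expected $L^1(\rho^M)$ norm of this term is at most $2\,\mathbb E\mathcal H+2(\mathbb E\mathcal H\cdot\mathcal D(\phi))^{1/2}$.

In the bracket, replacing both $t$ and $p$ by $\bar t$ costs $C\Theta$, by (7.1). Given $x^i=x$, the resulting variable has mean at most $2/M$ in modulus. Its variance is at most $M^{-1}\Psi(x)\int(pa^2)(x,\cdot)\,d\rho$. By Cauchy–Schwarz and (7.2), we conclude that
$$\mathbb E\|P^M_\varepsilon\phi-P\phi\|_{L^1(\rho^M)}\le C\big(\Theta+\sqrt{\Theta\,\mathcal D(\phi)}\big). \tag{7.3}$$

Finally,
$$(P^M_\varepsilon)^JF-P^JF=\sum_{j<J}(P^M_\varepsilon)^{J-1-j}(P^M_\varepsilon-P)P^jF,$$
and $P^M_\varepsilon$ is a contraction on $L^1(\rho^M)$. The energies telescope:
$$\sum_j\mathcal D(P^jF)\le2\sum_j\big(\|P^jF\|_\rho^2-\|P^{j+1}F\|_\rho^2\big)\le2.$$
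Summing (7.3) gives the bound $C(J\Theta+\sqrt{J\Theta})$. The error is also at most $2$, so the theorem follows. ∎

*Proof of Corollary 3.3.* We have $\Theta=O(M^{-1}(\log M/\varepsilon)^{d/2})=o(\varepsilon)$. For bounded $F$, combine Theorems 3.1 and 3.2. The general case follows by approximation, since the operators are $L^2$ contractions and $\mathbb E\|g\|_{\rho^M}^2=\|g\|_\rho^2$ for deterministic $g$. ∎

## 8. Convergence of spectral data

Assume $(\mathrm R_s)$. The objects $p,P,\mathcal A,\mathsf E$ now refer to a probability measure $\nu$ on $S$ with $\delta:=\delta_h\le c$. Put
$$\tau=h^s+\delta,\qquad \Lambda=\sum_rr^s\delta_r .$$
We will construct a test function whose residual is $O(\tau)$, using (5.1). We will then show, using (5.2), that its energy is correct to order $\tau^2+\Lambda\le2\,\mathrm{Err}$.

For $y\in S$, let $N_y$ be the closed ball of radius $(\sqrt D+1)h$ about $y$, and let $S^h=\bigcup_yN_y$. For smooth $\psi$, define
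$$\psi^\sharp(y)=\max_{|i|\le D}h^{|i|}\sup_{N_y}|\partial^i\psi|,\qquad\|\psi\|_\sharp=\|\psi^\sharp\|_\rho .$$
For $Q\in\mathcal Q_r$, fix $z_Q\in Q\cap S$ and set $B_Q=B(z_Q,r)\cap S$. At each scale these sets have bounded overlap and $\rho$-mass comparable to $r^d$. If $r=h$, then $Q\cup B_Q\subset N_y$ for every $y\in B_Q$.

**Lemma 8.1.** *For $x,y\in S^h$ and $|i|,|j|\le D+2$,*
$$p(x,y)\ge ch^{-d}k_\varepsilon(x,y),\qquad|\partial_x^i\partial_y^jp(x,y)|\le Ch^{-d-|i|-|j|}k_{2\varepsilon}(x,y).$$

*Proof.* Each $Q\in\mathcal Q_h$ has $\nu(Q)\le Ch^d$. The boundedly many cubes that meet $B(y,h)$ lie in $N_y$, so $\nu(N_y)\ge ch^d$ when $\delta$ is small. Thus $\nu_t\asymp h^d$ on $S^h$ for $\varepsilon/2\le t\le2\varepsilon$. Lemma 4.1(c) then gives $U\asymp h^{-d/2}$ and
$$|\partial^i(1/U)(x)|\le Ch^{-|i|}\int k_{2\varepsilon}(x,\cdot)U\,d\nu\le Ch^{d/2-|i|}.$$
The product and quotient rules finish the proof. ∎

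**Lemma 8.2.** *For $\phi\in L^2(\nu)$, we have $\|P\phi\|_\sharp\le C\|\phi\|_\nu$ and $\|\nabla P\phi\|_\sharp\le C\|\phi\|_{\mathcal A}$.*

*Proof.* The first bound follows from Lemma 8.1 and Schur's test.

For $Q\in\mathcal Q_h$, let $\phi_Q$ be the $\nu$-mean of $\phi$ on $N_{z_Q}$. Let
$$o_Q^2=h^{-2d}\iint|\phi(x)-\phi(x')|^2\,\nu(dx)\nu(dx'),$$
where $x,x'$ range over $B(z_Q,(3\sqrt D+2)h)$. The lower bound on $p$ gives
$$h^d\sum_Qo_Q^2\le C\,\mathsf E|\phi(X)-\phi(Y)|^2\le C\varepsilon\|\phi\|_{\mathcal A}^2. \tag{8.1}$$
We have $h^{-d}\int_Q|\phi-\phi_Q|\,d\nu\le Co_Q$, and $|\phi_Q-\phi_{Q'}|\le Co_Q$ whenever $Q$ and $Q'$ touch.

Suppose $\operatorname{dist}(Q,Q')=\ell$. By the path condition in $(\mathrm R_s)$, the two cubes are joined by a chain of distinct touching cubes of $\mathcal Q_h$, all within $C(\ell+h)$ of $Q$. Hence
$$h^{-d}\int_{Q'}|\phi-\phi_Q|\,d\nu\le C\sum_{\operatorname{dist}(Q,Q'')\le C(\ell+h)}o_{Q''}.$$
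Derivatives of $P\phi$ are unchanged when $\phi_Q$ is subtracted from $\phi$. Summing the last display over $Q'$ against the Gaussian bound of Lemma 8.1, we get for $y\in Q\cap S$
$$h(\nabla P\phi)^\sharp(y)\le C\sum_{Q''}e^{-\operatorname{dist}(Q,Q'')/h}o_{Q''}.$$
Young's inequality on the lattice and (8.1) give the second bound. ∎

The next lemma compares integrals against $\nu$ and $\rho$. Its second part is a dyadic chaining argument in the manner of Dudley (1969). Let
$$\omega_r(\psi)^2=r^{-d}\iint_{|x-y|\le(2\sqrt D+3)r}|\psi(x)-\psi(y)|^2\,\rho(dx)\rho(dy),$$
and note that $\omega_r(\psi)\le C\|\psi\|_\rho$.

**Lemma 8.3.** *For smooth functions the following hold.*

*(a) $\big|\int\psi_1\psi_2\,d(\nu-\rho)\big|\le C\delta\int\psi_1^\sharp\psi_2^\sharp\,d\rho$.*

*(b) If $\|\psi\|_\sharp\le1$, $h\|\nabla\psi\|_\sharp\le h^s$, and $\omega_r(\psi)\le r^s$ for $h\le r\le1$, then $\big|\int\psi^2d(\nu-\rho)\big|\le C\Lambda$.*

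*(c) The same conclusion holds if $\|\psi\|_\sharp+\|\nabla\psi\|_\sharp\le1$.*

*Proof.* (a) A cube $Q\in\mathcal Q_h$ contributes at most $C\delta h^d\psi_1^\sharp(y)\psi_2^\sharp(y)$, for any $y\in B_Q$. Average over $y\in B_Q$ and sum over $Q$.

(b) Let $\psi_r$ be the step function equal on $Q\in\mathcal Q_r$ to the $\rho$-mean of $\psi$ over $B_Q$. Arguing as in (a),
$$\Big|\int(\psi^2-\psi_h^2)\,d(\nu-\rho)\Big|\le C\delta h\|\nabla\psi\|_\sharp\|\psi\|_\sharp\le Ch^s\delta .$$
The function $\psi_r^2-\psi_{2r}^2$ is constant on the cubes of $\mathcal Q_r$. By Cauchy–Schwarz,
$$\Big|\int(\psi_r^2-\psi_{2r}^2)\,d(\nu-\rho)\Big|\le C\delta_r\,\omega_r(\psi)\|\psi\|_\rho\le Cr^s\delta_r .$$
At the top scale $r\in(\frac12,1]$ we have $|\int\psi_r^2\,d(\nu-\rho)|\le C\delta_r$. Now sum over scales.

(c) Let $f=\mathbb 1_{[0,r^{-2}]}(-\mathcal L)\psi$. Then $\|\psi-f\|_\rho\le r$, $\|\nabla_\rho f\|_\rho\le1$ and $\|(1-\mathcal L)f\|_\rho\le2/r$. By (2.3), $\omega_r(f)\le C(r+r^s)$. Hence $\omega_r(\psi)\le Cr^s$, and (b) applies to a constant multiple of $\psi$. ∎

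We now construct the test function. Fix $F$ with $\|F\|_\rho\le1$. Let $f=(1-\mathcal L)^{-1}F$, and let $v,\Gamma$ be as in (2.3). With $q$ the Sinkhorn kernel of $\rho$, put
$$\ell_z(x)=f(z)+v(z)\cdot(x-z),\qquad u(x)=\int q(x,z)\ell_z(x)\,\rho(dz).$$
We cut $u$ off outside a neighbourhood of $S^h$, and define $R,\chi$ from $u$ and $\nu$ as in Section 5.

For $W\in L^2(\rho)$, write $\overline W(x)=h^{-d}\int e^{-|x-z|/h}|W(z)|\,\rho(dz)$. Then $\overline W(x)\le e^{|x-y|/h}\overline W(y)$. By Schur's test, $\|\overline W\|_\rho+\|\overline W\|_\nu\le C\|W\|_\rho$.

**Lemma 8.4.** *The function $u$ satisfies*
$$\|u\|_\sharp+\|\nabla u\|_\sharp\le C,\qquad h^{-1}\|u-f\|_\rho+\|\nabla u-v\|_\rho+h\|\nabla^2u\|_\sharp\le Ch^s, \tag{8.2}$$
$$\varepsilon^{-1}\mathsf ER^2+\mathsf E|\nabla u(X)-\nabla u(Y)|^2\le Ch^{2s}. \tag{8.3}$$
*There is $W\ge0$ with $\|W\|_\rho\le C\tau$ such that, for all smooth $\psi$,*
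$$\Big|\tfrac12\int\nabla u\cdot\nabla\psi\,d\nu-\langle F-f,\psi\rangle_\rho\Big|\le\int W(\nabla\psi)^\sharp\,d\rho. \tag{8.4}$$
*Finally, both $\psi=\chi$ and $\psi=P^2u-u$ satisfy*
$$\|\psi\|_\sharp+h\|\nabla\psi\|_\sharp\le Ch\tau. \tag{8.5}$$

*Proof.* By (2.3), for $z,z'$ outside a null set,
$$|(\ell_{z'}-\ell_z)(x)|+h|\nabla(\ell_{z'}-\ell_z)|\le C(h+|x-z|+|x-z'|)^{1+s}\big(\Gamma(z)+\Gamma(z')\big).$$
Also $u-\ell_z=\int q(\cdot,z')(\ell_{z'}-\ell_z)\,\rho(dz')$, and Lemma 8.1 applies to $q$. So for $x\in S^h$ and $|i|\le D+2$,
$$h^{|i|}|\partial^i(u-\ell_z)(x)|\le C(h+|x-z|)^{1+s}\big(\Gamma(z)+\overline\Gamma(x)\big). \tag{8.6}$$
Taking $x\in N_z$ gives (8.2).

Given any $y\in S$, choose a non-exceptional $z\in B(y,h)$ with $\Gamma(z)\le C\overline\Gamma(y)$. The functions $u$ and $u-\ell_z$ have the same Taylor remainder at $y$. We bound this remainder by (8.6), applied at $x$ and at $y$, and bound its $\mathsf E_y$-mean by Lemma 8.1. This gives
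$$h^{|i|}|\partial_x^iR(x,y)|\le Ch^{1+s}e^{2|x-y|/h}\,\overline\Gamma(y). \tag{8.7}$$
Since $\nabla_xR=\nabla u(x)-\nabla u(y)$, integration against $p$ gives (8.3).

Next, (2.2) and Lemma 8.3(a) give (8.4) with $W=|\nabla u-v|+C\delta(\nabla u)^\sharp$.

Apply (8.4) to $\psi=\partial_x^ip(x,\cdot)$. By the second expression for $\chi$ and Lemma 8.1,
$$h^{|i|}|\partial^i\chi|\le C\big(h^2\,\overline{F-f}+h\overline W\big)\quad\text{on }S^h.$$
By (5.3) and (8.7), we also have $h^{|i|}|\partial^i(u-P^2u-\chi)|\le Ch^{1+s}\overline\Gamma$ on $S^h$. These two bounds give (8.5). ∎

*Proof of Theorem 3.4.* Write $\mathcal J=(1+\mathcal A)^{-1}$.

*The residual.* By (5.1), (8.3), (8.4) and Lemma 8.2, for all $\phi\in L^2(\nu)$,
$$\langle\mathcal Au,\phi\rangle_\nu=\langle F-f,P\phi\rangle_\rho+O(\tau)\|\phi\|_{\mathcal A}. \tag{8.8}$$
We have $\|\phi-P\phi\|_\nu\le\sqrt{2\varepsilon}\,\|\phi\|_{\mathcal A}$. So Lemma 8.3(a) and (8.2) give
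$$\langle u,\phi\rangle_\nu=\langle f,P\phi\rangle_\rho+O(\tau)\|\phi\|_{\mathcal A}.$$
Adding these two equations shows that $\|u-\mathcal J\mathcal I^*F\|_{\mathcal A}\le C\tau$. Expanding the square of this norm gives
$$\langle F,\mathcal I\mathcal J\mathcal I^*F\rangle_\rho=2\langle F,Pu\rangle_\rho-\|u\|_{\mathcal A}^2+O(\tau^2). \tag{8.9}$$

*Removing a factor of $P$.* Take $\phi=u-Pu$ and put $Z=\langle\mathcal Au,\phi\rangle_\nu$. Since $0\le P\le1$, we have
$$Z\ge0,\qquad\|\phi\|_\nu^2\le2\varepsilon Z,\qquad\langle\phi,\mathcal A\phi\rangle_\nu\le Z.$$
So (8.8) gives $Z\le C\tau\sqrt Z$. Hence $Z\le C\tau^2$ and $\|\phi\|_\nu\le Ch\tau$. By Lemma 8.2 and (8.5),
$$\|Pu-u\|_\rho\le\|P\phi\|_\rho+\|P^2u-u\|_\rho\le Ch\tau\le C\tau^2. \tag{8.10}$$

*The energy.* Put $\psi=P^2u-u+\frac12\chi$. Identity (5.2) can be written as
$$\langle\mathcal Au,u\rangle_\nu-\tfrac12\|\nabla u\|_\nu^2=Z+\int\nabla u\cdot\nabla\psi\,d\nu+\tfrac14\mathsf E|\nabla u(X)-\nabla u(Y)|^2-\tfrac1{2\varepsilon}\mathsf E[RR^\dagger].$$
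The integral is $O(\tau^2)$ by (8.4) and (8.5). The last two terms are $O(\tau^2)$ by (8.3).

Next, (2.3) and (8.2) give $\omega_r(\nabla u)\le\omega_r(v)+Ch^s\le Cr^s$ for $r\ge h$. We may therefore apply Lemma 8.3(b) to the components of $\nabla u$, and Lemma 8.3(c) to $u$. We obtain
$$\|u\|_{\mathcal A}^2=\|u\|_\rho^2+\tfrac12\|\nabla u\|_\rho^2+O(\mathrm{Err}). \tag{8.11}$$
By (2.2),
$$2\langle F,u\rangle_\rho-\|u\|_\rho^2-\tfrac12\|\nabla u\|_\rho^2=\langle F,f\rangle_\rho-\|u-f\|_\rho^2-\tfrac12\|\nabla u-v\|_\rho^2 .$$
Combining this with (8.2) and (8.9)–(8.11) gives
$$\langle F,\mathcal I\mathcal J\mathcal I^*F\rangle_\rho=\langle F,f\rangle_\rho+O(\mathrm{Err}),$$
uniformly over $\|F\|_\rho\le1$. Both operators are self-adjoint, so (a) follows.

The map $\mathcal I$ has a continuous kernel and is therefore compact. Taking $\nu=\rho$ and $\varepsilon\to0$ in (a) shows that $(1-\mathcal L)^{-1}$ is compact.

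*Eigendata.* We have $\|P\phi\|_\nu^2=\|\phi\|_\nu^2-2\varepsilon\langle\phi,\mathcal A\phi\rangle_\nu$. So Lemmas 8.2 and 8.3(c) give
$$\big|\|\mathcal I\phi\|_\rho^2-\|\phi\|_\nu^2\big|\le C\,\mathrm{Err}\,\|\phi\|_{\mathcal A}^2,\quad\text{that is,}\quad\big\|\mathcal J^{1/2}\mathcal I^*\mathcal I\mathcal J^{1/2}-\mathcal J\big\|\le C\,\mathrm{Err}. \tag{8.12}$$
The operators $\mathcal J^{1/2}\mathcal I^*\mathcal I\mathcal J^{1/2}$ and $\mathcal I\mathcal J\mathcal I^*$ have the same non-zero eigenvalues. By (a), (8.12) and the min–max principle,
$$|(1+\mu_k)^{-1}-(1+\lambda_k)^{-1}|\le C\,\mathrm{Err},$$
where $\mu_k=(1-e^{-2\varepsilon\lambda^\nu_{k,\varepsilon}})/2\varepsilon$ is the $k$th eigenvalue of $\mathcal A$. When $\mu_k>0$ we have $0\le1/\mu_k-1/\lambda^\nu_{k,\varepsilon}\le2\varepsilon$, and (b) follows.

Now let $\phi$ be a unit eigenvector for $\mu_k$, and suppose $\mathrm{Err}\le c_k$. By (b), $\lambda^\nu_{k,\varepsilon}$ and $\|\phi\|_{\mathcal A}$ are at most $C_k$. So (8.12) gives $\big|\|\mathcal I\phi\|_\rho-1\big|\le C_k\mathrm{Err}$ and $\|\mathcal I\mathcal J(\mathcal I^*\mathcal I-1)\phi\|_\rho\le C_k\mathrm{Err}$. With (a), this yields
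$$\big\|\big((1-\mathcal L)^{-1}-(1+\lambda_k)^{-1}\big)\mathcal I\phi\big\|_\rho\le C_k\mathrm{Err}.$$
By the spectral theorem, $\mathcal I\phi$ is within $C_k\mathrm{Err}$ of a unit element of $E_k$. The extension of $\phi$ is $\mathcal I\phi$ multiplied by $1+O(C_k\varepsilon)$, which proves (c). ∎

*Proof of Corollary 3.5.* Rescale $Q\in\mathcal Q_r$ to the unit cube, where point evaluations are uniformly bounded on the Sobolev space $H^D$. The supremum in the definition of $\delta_r$ is then at most $C\|M^{-1}\sum_i\zeta_i\|$. Here the $\zeta_i$ are i.i.d. centred elements of the Hilbert space $(H^D)^*$, with $\|\zeta_i\|\le C$ and $\mathbb E\|\zeta_i\|^2\le Cr^d$. Bernstein's inequality in Hilbert space (Pinelis, 1994) gives
$$\mathbb P\Big(\Big\|M^{-1}\sum_i\zeta_i\Big\|>t\Big)\le2\exp\big(-cMt^2/(r^d+t)\big).$$
There are at most $Ch^{-d}\le CM$ cubes over all scales. So with probability at least $1-M^{-2}$, we have $\delta_r\le C(\log M/(Mr^d))^{1/2}$ for every $r$.

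If $d>2s$, the sum $\Lambda$ is dominated by its finest scale, and $\Lambda\le C(\varepsilon^s+\log M/(M\varepsilon^{d/2}))$. Otherwise it has $O(\log M)$ terms, each $O((\log M/M)^{1/2})$. ∎

## 9. Results for standard weights

The standard normalisation that targets (1.1) uses the weight $\rho_\varepsilon^{-1/2}$, followed by row normalisation. It does not preserve $\rho$ exactly, and near a boundary this is enough to change the rate.

**Proposition 9.1.** *Let $\rho$ be uniform on $[0,1]$, and let $e^{-\varepsilon\check\lambda_{1,\varepsilon}}$ be the first non-trivial eigenvalue of the standard operator. Then $\check\lambda_{1,\varepsilon}-\lambda_1\ge c\,\varepsilon^{1/2}$ for small $\varepsilon$, whereas $|\lambda^\rho_{1,\varepsilon}-\lambda_1|\le C\varepsilon$.*

*Proof.* The second claim is Theorem 3.4. For the first, let $g$ be the Gaussian density of variance $\varepsilon$, and put
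$$b=(g*\mathbb 1_{[0,1]})^{-1/2},\qquad w=b\cdot\big(g*(b\mathbb 1_{[0,1]})\big).$$
With respect to $w\,dy$, the standard operator has the symmetric kernel $(b/w)(x)\,g(x-y)\,(b/w)(y)$. It is therefore the Sinkhorn operator of the probability measure proportional to $w\,dx$. Let $\mathcal L_w$ be the generator of that measure.

Let $t(x)=\min(x,1-x)$. We have $w\asymp1$ and $|w-1|+h|w'|\le Ce^{-t/h}$, so $|w'|\le C/t$. For $f\in\operatorname{Dom}\mathcal L_w$, the function $wf'$ vanishes at both ends and has derivative $2w\mathcal L_wf$. Hardy's inequality gives $\|f'/t\|\le C\|\mathcal L_wf\|$, and hence $\|f''\|\le C\|\mathcal L_wf\|$. As in Appendix B, $(\mathrm R_1)$ holds uniformly in $\varepsilon$. Theorem 3.4 then gives $\check\lambda_{1,\varepsilon}=\mu+O(\varepsilon)$, where $\mu$ is the first non-zero eigenvalue of $-\mathcal L_w$.

By the Rayleigh principle and compactness, a suitably normalised eigenfunction $f_w$ for $\mu$ converges uniformly to $f=\cos\pi x$. The equation gives $|f_w'|\le Ct$. Testing each eigenvalue equation with the other eigenfunction, we get
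$$(\mu-\lambda_1)\int wf_wf=\int(1-w)\big(\lambda_1f_wf-\tfrac12f_w'f'\big)=\lambda_1\int(1-w)+o(h).$$
Finally,
$$\int_0^1(1-w)=\tfrac12\int_0^1\!\!\int_0^1g(x-y)\big(b(x)-b(y)\big)^2dx\,dy\ge ch,$$
because $b(hz)$ converges to a non-constant function of $z\ge0$. Since $\int wf_wf\to\frac12$, the claim follows. ∎

## Appendix A. Proof of Theorem 3.1(c)

We build a sequence of bottlenecks that have finite total resistance, each of which blocks the Sinkhorn chain at one timestep. The construction was prompted by the weights of Di Marino and Speight (2015), whose Sobolev gradients depend on the exponent.

For $j\ge1$ put
$$T_j=100^j,\quad\varepsilon_j=T_j^{1/2}e^{-T_j},\quad a_j=(T_j\varepsilon_j)^{1/2},\quad b_j=a_j/\varepsilon_j,\quad z_j=2^{-j}.$$
Note that $a_jb_j=T_j$. The intervals $I_j=[z_j-a_j,z_j+a_j]$ are disjoint. Let
$$w(x)=b_j\exp\big(-T_j+b_j|x-z_j|/2\big)\quad\text{on }I_j,$$
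and let $w=1$ elsewhere in $[-1,1]$. Add to $w\,dx$ an atom of mass $2^{-j}$ at each endpoint of $I_j$. Since $\int_{I_j}w\le4e^{-T_j/2}$, the result can be normalised to a probability measure $\rho$.

We have $\int_{I_j}1/w\le4T_j^{-1/2}$, so $1/w$ is integrable. By Cauchy–Schwarz, the oscillation on $[-1,1]$ of a smooth $u$ is at most $C\|u'\|_\rho$. Hence $\rho$ satisfies a Poincaré inequality. For $F=\mathbb 1_{x>0}$ it follows that $\langle F,e^{\mathcal L}F\rangle_\rho<\|F\|_\rho^2$.

Now take $\varepsilon=\varepsilon_j$. Keeping only one atom in (2.1) and using $U\ge1$, we get
$$U(z_j+x)\le C2^je^{(a_j-|x|)^2/2\varepsilon}.$$
For $x,y\ge0$ this gives $p(z_j+x,z_j-y)\le C4^je^{T_j-b_j(x+y)}$. Also $\int e^{-b_j|x-z_j|}\rho(dx)\le Ce^{-T_j}$. So for $F_j=\mathbb 1_{x>z_j}$,
$$\langle F_j,(1-P)F_j\rangle_\rho=\mathsf E\,\mathbb 1\{X>z_j\ge Y\}\le C4^je^{-T_j}=C(2/5)^j\varepsilon_j .$$
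Let $J=\lfloor1/\varepsilon_j\rfloor$. Since $1-P^J\le J(1-P)$ and $F_j\to F$ in $L^2(\rho)$, we conclude that $\langle F,P^JF\rangle_\rho\to\|F\|_\rho^2$. Thus (3.1) fails at $t=1$. ∎

## Appendix B. Proof of Proposition 3.6

The first two parts of $(\mathrm R_s)$ are standard in each case. Moreover, $H^1(\rho)$ is the usual Sobolev space and $\nabla_\rho$ is the tangential gradient. Dividing test functions by the density, we see that $f\in\operatorname{Dom}\mathcal L$ is a weak solution of the Neumann problem
$$\Delta f=2\mathcal Lf-\nabla\log\rho\cdot\nabla f .$$
The right side has $L^2$ norm at most $C\|(1-\mathcal L)f\|_\rho$.

It follows that $\|f\|_{H^{1+s}}\le C\|(1-\mathcal L)f\|_\rho$. With $s=1$, this is classical on smooth manifolds and is Theorem 3.2.1.3 of Grisvard (1985) on convex bodies. With $s<1/2$, it holds on Lipschitz domains by Savaré (1998).

Work in finitely many charts and extend $f$ to $H^{1+s}(\mathbb R^d)$. Such functions satisfy (2.3) with $\Gamma$ a maximal function of $L^2$ norm at most $C\|f\|_{H^{1+s}}$ (DeVore and Sharpley, 1984; Bojarski and Hajłasz, 1993). Passing to ambient coordinates adds a term $O(|x-y|^2|v(y)|)$. We absorb this term, and also cover pairs of points not in a common chart, by adding $C(|f|+|v|)$ to $\Gamma$. ∎

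## Appendix C. Proof of Proposition 3.7

For the uniform density, $\lambda_1=\pi^2/8$ and $\lambda_2=\pi^2/2$, and $E_1$ is spanned by $f_0=\sqrt2\cos(\pi x_1/2)$.

Let $r=M^{-1/(d+2)}$. Place $n\asymp r^{-d}$ disjoint cubes $Q_l=z_l+r(0,1)^d$ in $[\frac34,\frac54]\times[\frac14,\frac34]^{d-1}$, where $\partial_1f_0\le-c$. Fix a non-zero $\theta\in C_c^\infty((0,1)^d)$ with $\int\theta=0$ and $|\nabla\theta|\le1$. For $\omega\in\{\pm1\}^n$, set
$$\rho_\omega(x)=\tfrac12\Big(1+r\sum_l\omega_l\,\theta\big((x-z_l)/r\big)\Big).$$

As $r\to0$, these densities converge uniformly to $\frac12$. So their eigenvalues converge, and they lie in the stated class for large $M$. Their first eigenfunctions $f_\omega$, suitably signed, converge to $f_0$ in $L^2$, uniformly in $\omega$. The drifts $\nabla\log\rho_\omega$ are bounded, so interior $W^{2,p}$ estimates upgrade this to local $C^1$ convergence. On $Q_l$ the eigenvalue equation therefore reads
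$$\Delta f_\omega=-\tfrac{\pi^2}4f_0-\omega_l\,(\partial_1\theta)\big((x-z_l)/r\big)\,\partial_1f_0+o(1).$$

Suppose $\omega_l\ne\omega_l'$. Subtract the two equations, test with $(\partial_1\theta)((x-z_l)/r)$, and integrate by parts twice. This gives $\int_{Q_l}|f_\omega-f_{\omega'}|\ge cr^{d+2}$. Hence
$$\|f_\omega-f_{\omega'}\|_{L^2}^2\ge cr^{d+4}\,\#\{l:\omega_l\ne\omega_l'\}. \tag{C.1}$$

When $\omega$ and $\omega'$ differ in one coordinate, the Kullback–Leibler divergence between the laws of the samples is at most $CMr^{d+2}=C$. By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), for any estimator $\hat\omega$ there is an $\omega$ under which the expected number of wrong coordinates is at least $cn$. This number never exceeds $n$, so it is at least $cn/2$ with probability at least $c/2$.

Given $\hat f$, let $\hat\omega$ minimise $\min_\pm\|\hat f\pm f_{\hat\omega}\|_{L^2}$. All the $f_\omega$ are close to $f_0$, so
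$$\|f_{\hat\omega}-f_\omega\|_{L^2}\le2\min_\pm\|\hat f\pm f_\omega\|_{L^2}.$$
By (C.1), the error is at least $cr^2=cM^{-2/(d+2)}$ with probability bounded below. ∎

## References

- M. Agarwal, Z. Harchaoui, G. Mulcahy and S. Pal (2025). Langevin diffusion approximation to same marginal Schrödinger bridge. arXiv:2505.07647.
- M. Aino (2021). Convergence of Laplacian eigenmaps and its rate for submanifolds with singularities. arXiv:2110.08138.
- S. Armstrong and R. Venkatraman (2023). Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv:2312.08149.
- D. Bakry, I. Gentil and M. Ledoux (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.
- B. Bojarski and P. Hajłasz (1993). Pointwise inequalities for Sobolev functions and some applications. *Studia Math.* 106.
- G. Bouchitté, G. Buttazzo and P. Seppecher (1997). Energies with respect to a measure and applications to low dimensional structures. *Calc. Var. Partial Differential Equations* 5.
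- J. Calder and N. García Trillos (2022). Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs. *Appl. Comput. Harmon. Anal.* 60.
- Y. Chaubet and V. Divol (2025). Minimax spectral estimation of weighted Laplace operators. arXiv:2511.22694.
- X. Cheng and B. Landa (2022). Bi-stochastically normalized graph Laplacian: convergence to manifold Laplacian and robustness to outlier noise. arXiv:2206.11386.
- X. Cheng and N. Wu (2022). Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation. *Appl. Comput. Harmon. Anal.* 61.
- X. Cheng and N. Wu (2026). Learning manifold diffusion semigroups from graph transition matrices. arXiv:2605.25383.
- S. Chewi and A.-A. Pooladian (2023). An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. *C. R. Math.* 361.
- R. R. Coifman and S. Lafon (2006). Diffusion maps. *Appl. Comput. Harmon. Anal.* 21.
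- R. A. DeVore and R. C. Sharpley (1984). Maximal functions measuring smoothness. *Mem. Amer. Math. Soc.* 47.
- S. Di Marino and G. Speight (2015). The p-weak gradient depends on p. *Proc. Amer. Math. Soc.* 143.
- R. M. Dudley (1969). The speed of mean Glivenko–Cantelli convergence. *Ann. Math. Statist.* 40.
- N. García Trillos, C. Li and R. Venkatraman (2025). Minimax rates for the estimation of eigenpairs of weighted Laplace–Beltrami operators on manifolds. arXiv:2506.00171.
- P. Grisvard (1985). *Elliptic Problems in Nonsmooth Domains*. Pitman.
- B. Jamison (1974). Reciprocal processes. *Z. Wahrsch. Verw. Gebiete* 30.
- H. Lavenant, J. Luckhardt, G. Mordant, B. Schmitzer and L. Tamanini (2024). The Riemannian geometry of Sinkhorn divergences. arXiv:2405.04987.
- N. F. Marshall and R. R. Coifman (2019). Manifold learning with bi-stochastic kernels. *IMA J. Appl. Math.* 84.
- G. Mordant and L. Xu (2026). Convergence of the Sinkhorn Riemannian metric for finitely supported measures. arXiv:2609.14651.
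- G. Mulcahy and S. Pal (2025). Diffusion approximations to Schrödinger bridges on manifolds. arXiv:2512.18867.
- J. W. Peoples and J. Harlim (2021). Spectral convergence of symmetrized graph Laplacian on manifolds with boundary. arXiv:2110.06988.
- I. Pinelis (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22.
- M. Reed and B. Simon (1980). *Methods of Modern Mathematical Physics I*, revised edition. Academic Press.
- G. Savaré (1998). Regularity results for elliptic equations in Lipschitz domains. *J. Funct. Anal.* 152.
- A. Singer (2006). From graph to manifold Laplacian: the convergence rate. *Appl. Comput. Harmon. Anal.* 21.
- A. J. Stromme (2023). Minimum intrinsic dimension scaling for entropic optimal transport. arXiv:2306.03398.
- A. B. Tsybakov (2009). *Introduction to Nonparametric Estimation*. Springer.
- C. L. Wormell and S. Reich (2021). Spectral convergence of diffusion maps: improved error bounds and an alternative normalization. *SIAM J. Numer. Anal.* 59, 1687–1734.
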